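\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{An exact localization formula for the DT invariants\\ of toric quivers}
\author{Claude}
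\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the quiver with potential of a consistent brane tiling, Descombes expressed the cohomological Donaldson-Thomas series of cyclic representations as a sum over pyramid partitions, times an explicit correction. The terms of this sum are limits, along a one-parameter subgroup, of the K-theoretic weights of Nekrasov and Okounkov. We prove the identity before the limit. As a function of all three equivariant parameters, the K-theoretic series equals the cohomological one up to an explicit plethystic exponential, built from the sides of the toric diagram. This holds with or without compact divisors, for D4 framings and for D6 framings of any rank, in every stability chamber. It also gives the complete dependence of the K-theoretic BPS invariants on the equivariant parameters.
\end{abstract}

\tableofcontents

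\section{Introduction}

The Donaldson-Thomas (DT) invariants of a toric Calabi-Yau threefold $X$ can be defined from the quiver with potential $(Q,W)$ of a consistent brane tiling, and they have two refinements. The cohomological invariants of \cite{KS,DM} come from vanishing cycles. The K-theoretic invariants of \cite{NO} are equivariant Euler characteristics of a symmetrized virtual structure sheaf. The two are expected to agree on compact moduli spaces. The moduli spaces of toric quivers are in general not compact. Their K-theoretic invariants are rational functions on the three-dimensional torus of $X$, while their cohomological invariants involve only the root $\LL^{1/2}$ of the Tate motive. In this article we find the exact relation between them.

Let $M$ be the character lattice of the torus and $\kappa\in M$ the weight of $W$. We write $t^\mu$ for the character $\mu$, and set throughout
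\begin{align}
\LL^{1/2}=-t^{\kappa/2},\qquad \phi(\tau)=\LL^{-1/2}\,\frac{\LL-\tau}{1-\tau}.
\end{align}
Consider cyclic representations, framed by a D6 brane at a node $i$ or by a D4 brane on the divisor $D$ of a corner of the toric diagram. The torus fixed points are pyramid partitions $\pi$ \cite{MR,NYY,Des}, and the K-theoretic series is
\begin{align}\label{Ksum}
\hat Z(x)=\sum_\pi w_\pi(t)\,x^{d_\pi},\qquad w_\pi(t)=\prod_\mu\phi(t^\mu).
\end{align}
Here $\mu$ runs over the weights outside $\Z\kappa$ of the tangent space at $\pi$ to the smooth moduli space of framed representations of $Q$. Along a generic one-parameter subgroup $s$ preserving $W$, called a slope, each factor tends to $\LL^{\pm1/2}$, so $w_\pi$ tends to a monomial $\LL^{\Ind^s_\pi/2}$. The main theorem of Descombes \cite[Theorem 1.1]{Des} expresses the cohomological series $Z(x)$ through this limit of \eqref{Ksum}. The dependence of such limits on $s$ had been studied for sheaves by Arbesfeld \cite{Arb}.

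Much less is known about the series \eqref{Ksum} itself, which is the flavoured Witten index of the quiver \cite{BSY}. For the D6 framing of $\C^3$ it is given by Nekrasov's formula, proven by Okounkov \cite{Oko} and extended to higher rank in \cite{FMR}. Cirafici \cite{Cir} studied the conifold and some orbifolds, and Thimm \cite{Thi} proved his conjecture for $\C^2/\Z_K\times\C$. For the D4 framing of $\C^3$ it is given by the $(q,t)$-Nekrasov-Okounkov formula \cite{CNO,RW}. These theorems concern threefolds without compact divisors, where the series is an explicit infinite product. With compact divisors one cannot expect such a product. We show that the dependence on $t$, at fixed $\LL$, is nevertheless always given by one.

A side $z$ of the toric diagram, of lattice length $K_z$, determines a toric coordinate of weight $\lambda_z\in M$. Its zig-zag paths cut the tiling into $K_z$ strips, with indicator vectors $\alpha^z_k\in\N^{Q_0}$ for $k\in\Z/K_z\Z$. Their sum is $\delta=(1,\dots,1)$. We define
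\begin{align}\label{defE}
&\Xi=\sum_{n\geq1}x^{n\delta},\qquad
\Theta_z=\sum_{k\in\Z/K_z\Z}\ \sum_{l\geq1}x^{\alpha^z_k+\alpha^z_{k+1}+\dots+\alpha^z_{k+l-1}},\nonumber\\
&E=\sum_dE_dx^d=(\LL-1)\,\Xi+\sum_z\frac{\Theta_z}{1-t^{-\lambda_z}}.
\end{align}
If $D$ corresponds to the corner between the sides $z$ and $z'$, let $H_D$ be the rational function $\sum t^\mu$, summed over the $\mu\in M$ in the relative interior of the cone spanned by $\lambda_z,\lambda_{z'}$, and put
\begin{align}\label{defeD}
e_D=\frac{\LL-1}{1-t^{-\lambda_z}}+\frac{\LL-1}{1-t^{-\lambda_{z'}}}-\frac{(\LL-1)^2}{\LL}H_D.
\end{align}
We write $S_f(x^d)=\LL^{f\cdot d/2}x^d$, and we mark K-theoretic series with a hat. Framed series depend on a stability parameter $\theta$, and cyclic representations correspond to $\theta$ with negative entries.

\begin{theorem}\label{main}
Let $(Q,W)$ come from a consistent brane tiling, and let $\theta\in\mathbb{R}^{Q_0}$ satisfy $\theta(d)\neq0$ for all nonzero $d\in\N^{Q_0}$. The following identities hold, coefficient by coefficient, between rational functions of $t$.

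$i)$ For the D4 framing along $D$ defined by an arrow $a:i\to j$, with $f=e_i-e_j$,
\begin{align}
Z_{D,\theta}=S_{-f}\Big[\Exp\Big(e_D\,\Xi+(\LL-1)\!\!\sum_{\substack{f\cdot d=1\\ \theta(d)<0}}\!\!E_dx^d+(1-\LL^{-1})\!\!\sum_{\substack{f\cdot d=-1\\ \theta(d)>0}}\!\!E_dx^d\Big)\Big]\,\hat Z_{D,\theta}.
\end{align}

$ii)$ For the D6 framing with any framing vector $f\in\N^{Q_0}$,
\begin{align}
Z_{f,\theta}=S_{-f}\Big[\Exp\Big(\sum_{\theta(d)<0}(\LL^{f\cdot d}-1)E_dx^d\Big)\Big]\,\hat Z_{f,\theta}.
\end{align}
In particular $\hat Z_{f,\theta}$ does not depend on the weights of the framing arrows.

$iii)$ The unframed series satisfy $\cA=\Exp(E)\,\hat\cA$.
\end{theorem}

The series $\hat\cA$ is constructed in Section \ref{secwc}. Theorem 1.1 of \cite{Des} is the limit along a slope of $i)$ and of the case $f=e_i$ of $ii)$, in the cyclic chamber. We use it, for a single slope, to identify a constant at the end of the argument.

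The K-theoretic BPS invariants $\hat\Omega_\theta$ are extracted from $\hat\cA$ in the same way as the cohomological ones are from $\cA$. By \cite[Theorem 1.2]{Des}, the latter are explicit up to a self-dual term $\Omega^{sym}_\theta$, recalled in \eqref{DesBPS}.

\begin{corollary}\label{bps}
If the toric diagram has $\iota$ interior lattice points, then for generic $\theta$
\begin{align}
\hat\Omega_\theta=\sum_z\phi(t^{\lambda_z})\,\Theta_z+(\iota-1)(\LL^{1/2}+\LL^{-1/2})\,\Xi+\Omega^{sym}_\theta.
\end{align}
In particular $\hat\Omega_{\theta,d}=\Omega_{\theta,d}$ for every $d$ that occurs in none of the series $\Theta_z$.
\end{corollary}

We do not compute $\Omega^{sym}_\theta$, which carries all the wall crossing. The corollary shows that it is the same in the two theories.

The proof follows the rigidity principle of \cite{NO,Oko}: a function on a torus with no poles and finite limits is constant. The work lies in finding the poles. Along $t^{k\lambda_z}=1$ we show that they are those of $\C^2/\Z_{K_z}\times\C$. This local model was used in \cite[Section 3.3]{Des} for cohomological invariants, where the moduli space can be cut into locally closed pieces. For the virtual structure sheaf we use instead a variant of Okounkov's factorization lemma \cite[Section 5.3]{Oko}. It compares two series and requires factorization only away from the origin, which is why compact divisors cause no difficulty.

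The sections are arranged as follows.
\begin{itemize}
\item Section 2 fixes the notation and states the results that we use.
\item Section 3 establishes \eqref{Ksum} and locates the possible poles.
\item Section 4 proves that the poles are those of the local models.
\item Section 5 proves Theorem \ref{main}, first in the cyclic chamber and then in general.
\item Section 6 gives examples.
\end{itemize}

\section{Basic notions on toric quivers and their invariants}

\subsection{Brane tilings}

We follow the notation of \cite[Section 2.2]{Des}. Let $J$ be the Jacobian algebra of $(Q,W)$. The relation of an arrow $b$ is a difference of two paths, $\partial_bW=r_b^+-r_b^-$. Replacing one of them by the other inside a path is called a flip across $b$. The weight lattice $\Lambda$ is the quotient of $\Z^{Q_1}$ in which all the faces have the same weight $\kappa$, and $T=\Hom(\Lambda,\C^*)$. The lattice $M$ is the kernel of the boundary map $\partial:\Lambda\to\Z^{Q_0}$, and $L=M/\Z\kappa$ is the period lattice of the tiling. We fix a linear form $\deg$ on $\Lambda$ which is positive on all arrows.

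Each corner $p$ of the toric diagram has a unique perfect matching $I_p\subset Q_1$. Let $\chi_p:\Lambda\to\Z$ count its arrows, so that $\chi_p(\kappa)=1$. We use the following standard consequences of consistency \cite{MR,Bro,Dav,Boc,IU,Des}.
\begin{itemize}
\item[(F1)] $J$ is 3-Calabi-Yau. It has the usual graded bimodule resolution, with terms indexed by the nodes, the arrows, the relations and the nodes.
\item[(F2)] Two paths $i\to j$ of equal weight are related by flips. The weights of the paths $i\to j$ are the $\lambda$ with $\partial\lambda=e_j-e_i$ and $\chi_p(\lambda)\geq0$ for every corner $p$, and they index a basis of $e_jJe_i$. (The corners suffice because $e_jJe_i$ is reflexive over the center and each $Q\setminus I_p$ is strongly connected.)
\item[(F3)] The $\chi_p|_M$ are the corners of the toric diagram, placed at height one. If $z$ joins $p$ and $p'$, then $\lambda_z$ is the primitive vector killed by $\chi_p,\chi_{p'}$ and positive on the other corners. The cycles of weight $\lambda_z$ define a central element $v^z$. The strips of $z$ can be numbered so that an arrow $b$ increases the number by $\chi_p(b)-\chi_{p'}(b)$.
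\end{itemize}
Let $\chi_Q$ be the Euler form and $\langle\cdot,\cdot\rangle$ its antisymmetrization. Series take values in the quantum affine space, where $x^dx^{d'}=\LL^{\langle d,d'\rangle/2}x^{d+d'}$. The $x^{\alpha^z_k}$ are central \cite[Lemma 3.1]{Des}, hence so are all the correction factors in Theorem \ref{main}. In the plethystic exponential $\Exp$, the $x^d$, the $t^\mu$ and $-\LL^{1/2}$ are line elements. We abbreviate $S_{\pm e_i}$ to $S_{\pm i}$.

\subsection{Framings and generating series}

A framed representation has dimension one at an additional node $\infty$. The D6 framing with vector $f\in\N^{Q_0}$ has $f_i$ arrows $\infty\to i$ and potential $W$. We enlarge $T$ so that it scales these arrows, except when $f=e_i$, where the single framing arrow $\xi$ is given weight $0$.

Let $D$ be the divisor of a corner $p$. A D4 framing along $D$ is given by an arrow $a:i\to j$ which lies in $I_p$ and in no other corner matching. The arrows chosen in \cite{NYY,Des}, at crossings of zig-zag paths of the two sides adjacent to $p$, are of this kind. One adds $\xi:\infty\to i$ of weight $0$ and $\eta:j\to\infty$ of weight $\kappa-a$, and uses the potential $W+\eta a\xi$. In this case we put $f=e_i-e_j$.

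A framed representation is $\theta$-stable if $\theta<0$ on its nonzero unframed subrepresentations and $\theta>0$ on its nonzero unframed quotients. The stable representations of dimension $d$ form a smooth variety $\mathcal N_d$, projective over the affine quotient. Let $\mathcal M_d\subset\mathcal N_d$ be the critical locus of the potential. The coefficient of $x^d$ in $Z_{f,\theta}$ or $Z_{D,\theta}$ is the class of the compactly supported cohomology of the vanishing cycles of $\mathcal{IC}_{\mathcal N_d}$. Its coefficient in $\hat Z_{f,\theta}$ or $\hat Z_{D,\theta}$ is the character
\begin{align}\label{defK}
\chi(\mathcal M_d,\hat{\mathcal O}^{vir})=\LL^{-\dim\mathcal N_d/2}\sum_k(-\LL)^k\chi(\mathcal N_d,\Omega^k).
\end{align}
The equality holds because $\hat{\mathcal O}^{vir}=\mathcal O^{vir}\otimes K_{vir}^{1/2}$ is the class of the Koszul complex of the differential of the potential, twisted by $t^{\kappa\dim\mathcal N_d/2}K_{\mathcal N_d}$. Our convention is that the tangent direction of an arrow $b$ has weight $b$. In the cyclic chamber we omit $\theta$, and we write $Z_i$ for $Z_{e_i}$.

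The series $\cA$ is the cohomological series of the stack of unframed representations. For generic $\theta$, the BPS invariants are defined by the ordered product over slopes \cite{DM}
\begin{align}\label{defBPS}
\cA=\prod^{\curvearrowright}_l\Exp\Big(\sum_{d\in l}\frac{\Omega_{\theta,d}}{\LL^{1/2}-\LL^{-1/2}}x^d\Big),\qquad\Omega_\theta=\sum_d\Omega_{\theta,d}x^d.
\end{align}

\subsection{Known formulas}

A generic slope is an injective homomorphism $s:L\to\mathbb R$. We denote by $\lim_s$ the limit as $\epsilon\to0^+$ after the substitution $t^\mu\mapsto\epsilon^{s(\mu)}t^\mu$. The index $\Ind^s_\pi$ is the number of weights of $T_\pi\mathcal N_d$ with $s>0$ minus the number with $s<0$. The correction term of \cite[Theorem 1.1]{Des} is $(\LL^{1/2}-\LL^{-1/2})\lim_sE$, so that theorem reads
\begin{align}
Z_D&=\sum_\pi\LL^{\Ind^s_\pi/2}x^{d_\pi}\quad\text{if $s(\lambda_z),s(\lambda_{z'})>0$ for the sides $z,z'$ adjacent to $p$},\label{DesD4}\\
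Z_i&=S_{-i}\Big[\Exp\Big(\sum_d(\LL^{d_i}-1)\lim\nolimits_sE_d\,x^d\Big)\Big]\sum_\pi\LL^{\Ind^s_\pi/2}x^{d_\pi}.\label{DesD6}
\end{align}
In our notation, the self-dual series $\Omega^{sym}_\theta$ of \cite[Theorem 1.2]{Des} is defined by
\begin{align}\label{DesBPS}
\Omega_\theta=(\LL^{3/2}+(\iota-3)\LL^{1/2}+\iota\LL^{-1/2})\,\Xi+\LL^{1/2}\sum_z\Theta_z+\Omega^{sym}_\theta.
\end{align}

We call the tiling of $\C^2/\Z_K\times\C$ the \emph{model of order $K$}. Its nodes are $k\in\Z/K\Z$. Its arrows $u_1:k\to k+1$, $u_2:k\to k-1$, $u_3:k\to k$ have characters $t_1,t_2,q$, so that $\LL=t_1t_2q$ and $M=\{m\in\Z^3\mid m_1\equiv m_2\bmod K\}$. The three sides have $t^{\lambda_z}=q,t_1^K,t_2^K$, and lengths $K,1,1$. Let $\Theta$ be the series of the first side. We denote by $\bar Z_0$ the cyclic K-theoretic series of the model framed at the node $0$, and by $\bar Z_D$ the one for the D4 framing by $u_2:0\to-1$.

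The theorems of Okounkov \cite[Theorem 3.3.6]{Oko} for $K=1$ and of Thimm \cite[Theorem 5.1]{Thi} for all $K$ state, in our normalization, that
\begin{align}\label{thimm}
\bar Z_0&=S_{-0}\Big[\Exp\Big(\sum_d\frac{\LL^{d_0}-1}{\LL^{1/2}-\LL^{-1/2}}\bar\Omega_dx^d\Big)\Big],\\
\bar\Omega&=\phi(q)(\Theta-K\Xi)+\sum_{k=0}^{K-1}\phi(t_1^{K-k}t_2^{-k})\phi(t_1^{k+1-K}t_2^{k+1})\phi(q)\,\Xi.\nonumber
\end{align}
With $\ell=\LL^{1/2}+\LL^{-1/2}$, one has the elementary identities
\begin{align}\label{cubic}
\phi(\tau)+\phi(\tau^{-1})=\ell,\qquad\phi(\tau)\phi(\LL/\tau)=1,\qquad
\prod_{k=1}^3\phi(\tau_k)=\sum_{k=1}^3\phi(\tau_k)-\ell\ \text{ if }\tau_1\tau_2\tau_3=\LL.
\end{align}
The sum in \eqref{thimm} therefore telescopes:
\begin{align}\label{thimm2}
\bar\Omega=\phi(q)\Theta+(\phi(t_1^K)+\phi(t_2^K)-\ell)\,\Xi.
\end{align}
Finally we use the $(q,t)$-Nekrasov-Okounkov formula \cite{CNO,RW}. The sum is over Young diagrams, and $\mathsf a,\mathsf l$ are the arm and the leg of a box:
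\begin{align}\label{qtNO}
\sum_Yx^{|Y|}\prod_{\square\in Y}\phi(t_1^{\mathsf a+1}q^{-\mathsf l})\phi(t_1^{-\mathsf a}q^{\mathsf l+1})=\Exp\Big(\phi(t_1)\phi(q)\frac{x}{1-x}\Big).
\end{align}

\section{Toric localization of K-theoretic invariants}

In Sections 3 and 4 we work in the cyclic chamber, with the D6 framing at a node $i$ or a D4 framing. The framing module is $C=Je_i$ in the first case and $C=Je_i/Ja$ in the second. The weights of paths starting at $i$ are called atoms, and form a basis $\Delta$ of $Je_i$. By (F2), the atoms with $\chi_p=0$ form a basis of $Je_i/Ja$. A pyramid $\pi$ is the set of atoms of a finite-dimensional $\Lambda$-graded quotient of $C$.

\subsection{Fixed points and their weights}

The next statement appears in \cite[Section 3.7]{NYY}. We give a proof valid for every consistent tiling.

\begin{lemma}\label{eta}
For a D4 framing, $\eta=0$ at every point of $\mathcal M_d$. Hence, for both framings, the points of $\mathcal M_d$ are the $d$-dimensional quotients of $C$.
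\end{lemma}

\pf The critical equations are $a\xi=0$, $\eta a=0$, $r_a^+-r_a^-=-\xi\eta$, and $r_b^+=r_b^-$ for $b\neq a$. By cyclicity it suffices to show that the scalar $c=\eta w\xi$ vanishes for each path $w:i\to j$. We argue by induction on $\deg w$. A flip across $a$ changes $c$ by a product of two such scalars of smaller degree. So $c$ depends only on the weight $\lambda$ of $w$. If $\chi_p(\lambda)>0$, then by (F2) we may assume that $w$ begins with $a$, and $c=0$.

Otherwise $\mu=\lambda+\kappa-a$ has $\chi_p(\mu)=0$ and $\chi_{p'}(\mu)\geq1$ for the other corners, so its image $\bar\mu\in L$ is nonzero. Cycles of weight $\mu$ avoid $I_p$ and lift to loops on the cylinder $L_{\mathbb R}/\Z\bar\mu$. Erase the arrows of $I_p$ from the cylinder. This leaves one cell for each erased arrow $b$, with oriented boundary $r_b^+-r_b^-$, and a flip pushes a loop across one cell. If the cell lies over $a$, the trace of the loop changes by $\mp c$ according to the direction. For the other cells it does not change.

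By (F2), two loops through a common node are related by flips. Also every remaining arrow $b$ lies on a loop, because $\mu-b$ is nonnegative on all corners. Hence any two loops are related by flips. Apply this to a loop and its translate by some $l\in L\setminus\Q\bar\mu$. The cells crossed form a 2-chain which covers the torus $N=\pm\det(\bar\mu,l)\neq0$ times. The two loops have the same trace, so $Nc=0$.\epf

The fixed points of $T$ on $\mathcal M_d$ are thus the pyramids. Let $V_k=\sum t^{-\lambda}$, summed over the atoms of $\pi$ that end at $k$. The tangent space of $\mathcal N_d$ and the virtual tangent space of $\mathcal M_d$ at $\pi$ have characters
\begin{align}\label{tangent}
T_\pi=V_i+\sum_{b:k\to l}t^bV_k^*V_l-\sum_kV_k^*V_k\ \ \big(+\,t^{\kappa-a}V_j^*\big),\qquad T^{vir}_\pi=T_\pi-t^\kappa T_\pi^*,
\end{align}
where the term in parentheses occurs for the D4 framing.

\begin{lemma}\label{weights}
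The character $T^{vir}_\pi$ has no weight in $\Z\kappa$, and \eqref{Ksum} holds. Moreover $\lim_sw_\pi=\LL^{\Ind^s_\pi/2}$.
\end{lemma}

\pf Consider first the D6 framing (compare \cite{MR}). Put $I=\Delta\setminus\pi$, and use the same letter for the submodule that it spans. We claim that the Zariski tangent space $\Hom_J(I,Je_i/I)$ has no nonzero element $h$ of degree $-n\kappa$. This is clear for $n\leq0$, since $I+\kappa\subset I$.

Let $n\geq1$. The set $\Delta+\Z\kappa$ maps to the nodes of the periodic quiver, and each fiber meets $I$ in a half-line. The $r$-th layer consists of the $\lambda$ for which $r$ is the least integer with $\lambda+r\kappa\in I$. The number $r$ does not increase along arrows, and drops by one around a face. So exactly one arrow of each face changes the layer, and each layer is infinite and connected. For $\lambda$ in the layers $1,\dots,n$, write $h(\lambda+n\kappa)=c_\lambda\cdot\lambda$, with $c_\lambda=0$ if $\lambda\notin\pi$. Since $h$ is $J$-linear, $c_\lambda$ is constant along the arrows inside a layer. As $\pi$ is finite, all $c_\lambda$ vanish. The other atoms of $I$ are killed for reasons of degree, so $h=0$.

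The obstruction space is dual to the tangent space up to $t^\kappa$, so it has no weight in $\Z\kappa$ either. The D4 framing adds the weights $\kappa-a+\lambda$ with $\lambda\in\pi$. They vanish on $\chi_p$ and are positive on the other corners, so they are not in $\Z\kappa$. In both cases the fixed points are reduced and have no fixed obstruction, and the weights of $T_\pi$ in $\Z\kappa$ cancel in $T^{vir}_\pi$. Virtual localization \cite{FG,Qu} gives \eqref{Ksum}. The last statement follows from $\phi(0)=\LL^{1/2}$ and $\phi(\infty)=\LL^{-1/2}$.\epf

\subsection{Location of the poles}

\begin{lemma}\label{poles}
The denominator of each coefficient of $\hat Z_i$ divides a product of factors $1-t^{k\lambda_z}$ with $k\geq1$. The same holds for $\hat Z_D$, with only the two sides adjacent to $p$.
\end{lemma}

\pf The characteristic polynomials of the $v^z$ define an equivariant map from $\mathcal M_d$ to an affine space with weights $k\lambda_z$. For the D4 framing we omit the other sides, whose $v^z$ act by zero on $C$. Every cycle has a power which is a product of the $v^z$. Hence, on the image of $\mathcal M_d$ in the affine quotient, the fiber over the origin is the vertex alone. This image is a positively graded cone, so it is finite over the affine space, and our map is proper. The cohomology of an equivariant coherent sheaf on $\mathcal M_d$ is then a finitely generated graded module over a polynomial ring with generators of weights $-k\lambda_z$.\epf

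For a side $z$, let $\cR_z$ be the ring obtained from $\Q[M][\LL^{1/2}]$ by inverting the $1-t^\mu$ with $\mu\in M\setminus\Z\lambda_z$. It is stable under Adams operations, so $\Exp$ preserves series with coefficients in $\cR_z$. We use rigidity in the following form.

\begin{lemma}\label{rigid}
Let $r$ be a rational function whose denominator is a product of factors $1-t^{k\lambda_z}$. Suppose that $r\in\cR_z$ for each side $z$ occurring there, and that $\lim_sr$ is finite for all generic $s$. Then $r\in\Q[\LL^{\pm1/2}]$.
\end{lemma}

\pf The elements $1-t^{k\lambda_z}$ and $1-t^\mu$ are coprime for $\mu\notin\Z\lambda_z$, so $r$ is a Laurent polynomial. A monomial with nonzero class in $L$ would make some limit infinite.\epf

\section{Locality of the poles}

\subsection{The local model of a side}\label{secmodel}

Fix a side $z$, and write $K=K_z$, $v=v^z$. Let $\chi,\chi'$ be the forms of its two corners. For a D4 framing we assume that $z$ is adjacent to $p$ and that $\chi'=\chi_p$. Let $k(j)$ be the number of the strip of a node $j$, chosen so that $k(i)=0$ and an arrow $b$ increases it by $\chi(b)-\chi'(b)$. The series $\Theta_z$ is unchanged by shifting or reversing the numbering.

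Choose $\nu:\Lambda\to\Z$ with $\nu(\lambda_z)=1$. By adding multiples of $\chi$ and $\chi-\chi'$ we arrange that $\nu(\kappa)=1$, and that $\nu(a)=0$ for a D4 framing. Put $\gamma=(\chi,\chi',\nu):\Lambda\to\Z^3$. Then
\begin{align}
\gamma(\lambda_z)=(0,0,1),\qquad\gamma(\kappa)=(1,1,1),\qquad\gamma(a)=(0,1,0).
\end{align}
The forms $\chi$, $(\chi'-\chi)/K$, $\nu$ are a basis of $M^\vee$. So $\gamma$ identifies $M$ with the lattice of the model of order $K$, and we use the variables $t_1,t_2,q$ for both tilings.

Let $\C[u_1,u_2,u_3]_k$ be spanned by the monomials $u^m$ with $m_1-m_2\equiv k\bmod K$. Let $J'$ be the algebra of $Q_0\times Q_0$ matrices with entry $(l,j)$ in $\C[u_1,u_2,u_3]_{k(l)-k(j)}$. It is Morita equivalent, compatibly with the gradings, to the Jacobian algebra of the model. The equivalence sends the dimension vector $e_k$ to $\alpha^z_k$. Define $C'=J'e_i$ or $C'=J'e_i/J'a$, where $a$ is the entry $u_2$ in position $(j,i)$. Inverting $v$ removes from (F2) all the inequalities except those for $\chi$ and $\chi'$. Therefore $\lambda\mapsto u^{\gamma(\lambda)}$ gives $\Z^3$-graded identifications
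\begin{align}\label{morita}
J[v^{-1}]=J'[u_3^{-1}],\qquad C[v^{-1}]=C'[u_3^{-1}].
\end{align}

We order $\Z^2$ by declaring $m\succ0$ if $m_1>m_2$ or $m_1=m_2>0$. Weights are compared through $(\chi,\chi')$. The point of this order is that $(1,1)$ is its least positive element. Consequently:
\begin{align}\label{half}
\text{for every weight $\mu$, exactly one of $\mu$ and $\kappa-\mu$ is $\preceq0$.}
\end{align}
Consider a rational function whose denominator is a product of factors $1-q^k$ and $1-t^\mu$ with $\mu\succ0$. It expands as a series in $t_1,t_2$ with coefficients in $\Q(q)$. We shall use the following criterion.
\begin{itemize}
\item[$(*)$] If all these coefficients lie in $\Q[q^{\pm1}]$, the function lies in $\cR_z$.
\end{itemize}
Indeed, after multiplication by the factors $1-t^\mu$ the expansion becomes finite, and its coefficients still lie in $\Q[q^{\pm1}]$.

\subsection{Factorization away from the origin}

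Let $\A_n$ be the space of monic polynomials of degree $n$, with $\C^*$ scaling the roots by $q$. Let $\A_n^\circ$ be the open set of those that do not vanish at $0$. Let $U_{n,n'}\subset\A_n^\circ\times\A_{n'}$ be the set of coprime pairs. The multiplication $\sigma:U_{n,n'}\to\A_{n+n'}$ is \'etale.

In this subsection a \emph{sheaf} is a $\C^*$-equivariant $\Z/2$-graded quasi-coherent sheaf with a further grading by a lattice $\Gamma=\Z^2\times\Gamma'$. We require each graded piece to be coherent. We also require the degrees that occur to lie in finitely many translates of a monoid generated by finitely many $m\succ0$ in $\Z^2$. These conditions are preserved by sums, subquotients and external products. The Euler characteristic of a sheaf on $\A_n$ is a series indexed by $\Gamma$ with coefficients in $\Q(q)$, and such series can be multiplied.

Fix sheaves $F_n$ on $\A_n^\circ$ with $F_0=\C$, together with unital and associative isomorphisms $\sigma^*F_{n+n'}\simeq F_n\boxtimes F_{n'}$ over coprime pairs. An \emph{$F$-module} is a sequence $N$ of sheaves $N_n$ on $\A_n$ with isomorphisms
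\begin{align}
\sigma^*N_{n+n'}\simeq F_n\boxtimes N_{n'}\quad\text{on }U_{n,n'},
\end{align}
unital and associative with respect to those of $F$. Since $\sigma^*$ and $F_n\boxtimes-$ are exact, $F$-modules form an abelian category. The series $Z(N)=\sum_n\chi(\A_n,N_n)\zeta^n$ is additive on it.

\begin{lemma}\label{module}
Let $N^0$ be an $F$-module with $N^0_0=\C$. For every $F$-module $N$, all the coefficients of $Z(N)/Z(N^0)$ lie in $\Z[q^{\pm1}]$.
\end{lemma}

\pf Suppose that $N_n=0$ for $n<k$. We show that $\chi(N_k)$ has coefficients in $\Z[q^{\pm1}]$, and that $Z(N)-\chi(N_k)\zeta^kZ(N^0)$ is a finite signed sum of series of $F$-modules vanishing for $n\leq k$. The lemma follows by iterating this step.

Write ${\rm ord}$ for the order of vanishing of a polynomial at $0$. Splitting off the nonzero roots shows that $N_n$ is supported on $\{{\rm ord}\geq k\}$. In particular $N_k$ is supported at the origin, so its graded pieces have finite length. This gives the first claim.

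Let $N'_n$ be the direct image of $N^0_{n-k}\boxtimes N_k$ under the finite map $\A_{n-k}\times\A_k\to\A_n$. Pull this map back to $U_{n',n-n'}$. Near the support of $N_k$, the factor of degree $k$ is coprime to the first polynomial, so it divides the second one. By base change, the module structure of $N^0$ makes $N'$ an $F$-module. We have $N'_n=0$ for $n<k$, $N'_k=N_k$, and $Z(N')=\chi(N_k)\zeta^kZ(N^0)$.

Let $\jmath$ be the inclusion of the open set $O_n=\{{\rm ord}\leq k\}$ in $\A_n$. On $O_n$, both $N_n$ and $N'_n$ are supported on the closed set $\{{\rm ord}=k\}$. The \'etale map $\sigma:U_{n-k,k}\to O_n$ is an isomorphism over this set, so $\sigma^*$ is an equivalence on sheaves supported there. Both sheaves pull back to $F_{n-k}\boxtimes N_k$. We obtain isomorphisms $\jmath^*N_n\simeq\jmath^*N'_n$. They respect the module structures: this can be checked over triples of coprime polynomials, where associativity identifies both sides with $F_{n'}\boxtimes F_{n''}\boxtimes N_k$.

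We have $\sigma^{-1}(O_{n+n'})=U_{n,n'}\cap(\A_n^\circ\times O_{n'})$. By flat base change, the sequence $\jmath_*\jmath^*N\simeq\jmath_*\jmath^*N'$ has all the properties of an $F$-module except coherence. The sum $N''$ of the images of $N$ and $N'$ in it is therefore an $F$-module. The maps $N\to N''\leftarrow N'$ are isomorphisms for $n\leq k$, because then $O_n=\A_n$. Their kernels and cokernels give the required expression for $Z(N)-Z(N')$.\epf

\subsection{Comparison with the local model}

We regard the series of the model of order $K_z$ as series for $Q$ through $x_k\mapsto x^{\alpha^z_k}$.

\begin{proposition}\label{local}
The coefficients of $\hat Z_i/\bar Z_0$ lie in $\cR_z$. If $z$ is adjacent to $p$, the same holds for $\hat Z_D/\bar Z_D$.
\end{proposition}

\pf We attach an $F$-module to $(J,C)$ in such a way that $F$ depends only on $J[v^{-1}]$ and $C[v^{-1}]$.

\emph{The moduli space.} Grade $J$ and $C$ by $(\chi,\chi')\in\Z^2$. Let $B_n$ be the derived Quot scheme \cite{CK,TV} of $\Z^2$-graded quotients $C\to V$ of total dimension $n$. The remaining grading $\nu$ gives an action of $\C^*$. The characteristic polynomial of $v$ defines an equivariant map $\rho$ from the classical truncation of $B_n$ to $\A_n$.

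By (F2), the piece of $C$ with a given node and a given degree in $\Z^2$ is zero or free of rank one over $\C[v]$. A quotient is thus given by one monic polynomial for each piece. For fixed degrees of these polynomials, the quotients form a closed $\C^*$-stable subscheme of a product of spaces $\A_{n'}$. If it is nonempty it contains the origin, which is a pyramid. Hence $B_n$ is a finite disjoint union of affine pieces $B_\pi$, the only fixed point of $B_\pi$ is $\pi$, and $\rho$ is finite.

On $B_n$ consider the perfect complexes
\begin{align}
\mathcal E=\RHom_J(C,V),\qquad\cT=\mathcal E\oplus t^\kappa\mathcal E^\vee[-1]\oplus\RHom_J(V,V)[1],
\end{align}
where a map lowering degrees by $\mu$ has weight $\mu$. They split according to the weights in $\Z^2$. For the D4 framing $C$ is resolved by $Je_j\to Je_i$, so $\mathcal E|_\pi$ has class $V_i$ or $V_i-t^aV_j$. With (F1), this shows that $\cT|_\pi$ has class $T^{vir}_\pi$.

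The tangent complex of $B_n$ is the weight zero part of the cone of $\RHom_J(V,V)\to\mathcal E$. The degrees of $V$ lie in $\N^2$. The weights $\kappa+\lambda$ and $\kappa-a+\lambda$ of $t^\kappa\mathcal E^\vee$ are therefore nonzero in $\Z^2$, and the tangent complex has the same class as $\cT_0$. Its $H^2$ at a point is the weight zero part of ${\rm Ext}^3_J(V,V)$. This is dual to the space of endomorphisms of $V$ lowering the degree by $(1,1)$, which vanishes because $V$ is generated in degree $0$. So $B_n$ is quasi-smooth, and perfect complexes on it have bounded coherent cohomology.

\emph{The sheaves.} Define
\begin{align}
\mathcal F={\rm Sym}\big((\cT_{\prec0})^\vee\oplus t^\kappa(\cT_{\preceq0})^\vee[1]\big),\qquad N_n=\rho_*\mathcal H^\bullet(\mathcal F).
\end{align}
The argument of ${\rm Sym}$ has finitely many weights, all $\succ0$. So each weight space of $\mathcal F$ is perfect, and $N_n$ is a sheaf in the above sense. We take $\Gamma'=\Z\times\Z^{Q_0}$, and grade by the rank of $\cT_{\preceq0}$ and the dimension vector, with variables $y$ and $x$. By virtual localization, the contribution of $B_\pi$ to $\chi(N_n)$ is the expansion of
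\begin{align}
x^{d_\pi}\prod_{\mu\in(T^{vir}_\pi)_{\preceq0}}y\,\frac{1-t^{\kappa-\mu}}{1-t^{-\mu}},
\end{align}
where weights are counted with their signed multiplicities. At $y=\LL^{-1/2}$ the factor of $\mu$ is $\phi(t^\mu)$. By \eqref{half}, a weight $\mu\notin\Z\kappa$ of $T_\pi$ contributes either $\phi(t^\mu)$ or $\phi(t^{\kappa-\mu})^{-1}$, and these are equal by \eqref{cubic}. Thus the contribution becomes $w_\pi x^{d_\pi}$.

\emph{Factorization.} Let $V'$ and $V''$ be quotients on which $v$ has coprime characteristic polynomials. Then $C\to V'\oplus V''$ is surjective. Since $v$ is central, $\RHom_J(V',V'')$ and $\RHom_J(V'',V')$ vanish. Hence the direct sum map
\begin{align}
(B_n\times B_{n'})|_{U_{n,n'}}\to B_{n+n'}
\end{align}
is \'etale and pulls $\cT$ back to $\cT\boxplus\cT$, and so $\mathcal F$ to $\mathcal F\boxtimes\mathcal F$. On classical truncations it is the base change of $\sigma$, by the Chinese remainder theorem. The K\"unneth formula gives $\sigma^*N_{n+n'}\simeq N_n\boxtimes N_{n'}$ on $U_{n,n'}$. These isomorphisms are associative because direct sums are. So $N$ is a module over $F_n=N_n|_{\A_n^\circ}$.

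Over $\A_n^\circ$, the derived scheme $B_n$, the complex $\cT$ and the direct sum maps are those of $(J[v^{-1}],C[v^{-1}])$. By \eqref{morita}, the same construction for $(J',C')$ gives a module $N^0$ over the same $F$. By Morita invariance, its terms are those of the model. Lemma \ref{module} and $(*)$ show that $Z(N)/Z(N^0)$ has coefficients in $\cR_z[y^{\pm1}]$. It remains to set $y=\LL^{-1/2}$ and $\zeta=1$.\epf

\section{The exact localization formula}

\subsection{D6-brane framing}

\begin{proposition}\label{D6}
One has $Z_i=S_{-i}\big[\Exp\big(\sum_d(\LL^{d_i}-1)E_dx^d\big)\big]\hat Z_i$.
\end{proposition}

\pf Let $R$ be the right-hand side, and fix a side $z$. We have
\begin{align}\label{phiE}
\phi(t^{\lambda_z})+\frac{\LL^{1/2}-\LL^{-1/2}}{1-t^{-\lambda_z}}=\LL^{1/2}.
\end{align}
By \eqref{thimm2}, the series $\bar\Omega+(\LL^{1/2}-\LL^{-1/2})E$ therefore has coefficients in $\cR_z$. By \eqref{thimm}, so does the product of $\bar Z_0$ with the correction factor. Multiplying by $\hat Z_i/\bar Z_0$ and using Proposition \ref{local}, we find that $R$ has coefficients in $\cR_z$.

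This holds for every $z$. The other hypotheses of Lemma \ref{rigid} follow from Lemmas \ref{weights} and \ref{poles}. Hence $R=\lim_sR$, which is $Z_i$ by \eqref{DesD6}.\epf

\subsection{D4-brane framing}

Put $E_D=e_D\Xi+(\LL-1)\sum_{f\cdot d=1}E_dx^d$. Only the sides $z,z'$ adjacent to $p$ contribute to the sum, because for the other sides $i$ and $j$ lie in the same strip.

\begin{proposition}\label{D4}
One has $Z_D=S_{-f}[\Exp(E_D)]\hat Z_D$.
\end{proposition}

\pf Let $R$ be the right-hand side. We write $\bar R_K$, $\bar E_D$ and $\bar H_D$ for the corresponding quantities of the model of order $K$. Summing over a fundamental parallelogram gives
\begin{align}\label{box}
H_D=\frac{\sum_\mu t^\mu}{(1-t^{\lambda_z})(1-t^{\lambda_{z'}})},\qquad\mu\in M\cap\{c\lambda_z+c'\lambda_{z'}\mid0<c,c'\leq1\}.
\end{align}
So $H_D$ has a finite limit along every generic slope, and so do the coefficients of $R$.

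\emph{Step 1: $R/\bar R_{K_z}$ has coefficients in $\cR_z$.} In the coordinates of Section \ref{secmodel} there are integers $c_n$ with
\[
H_D=\sum_{n\geq1}\frac{t_1^{K_zn}q^{c_n}}{1-q},
\]
and for the model all $c_n$ equal $1$. By $(*)$, $H_D-\bar H_D\in\cR_z$. The remaining terms of $E_D$ and $\bar E_D$ with a pole at $q=1$ are identical. Hence $E_D-\bar E_D$ has coefficients in $\cR_z$, and we conclude by Proposition \ref{local}. The same argument applies to $z'$.

\emph{Step 2: $\bar R_K$ has coefficients in $\Q[\LL^{\pm1/2}]$.} The pyramids of the model are Young diagrams. We draw the rows along $u_1$, so that a row of length $l$ has dimension vector $\beta_l=e_0+\dots+e_{l-1}$. With $V=\sum_kV_k$, the character \eqref{tangent} is the $\Z_K$-invariant part of
\[
\big(V+t_1qV^*-(1-t_1)(1-q)VV^*\big)+(t_2+t_1q)VV^*.
\]
The last term cancels in $T^{vir}_\pi$. The first is the tangent character of the Hilbert scheme of $\C^2$. So $w_\pi$ is the product of those factors in \eqref{qtNO} whose exponent of $t_1$ is divisible by $K$. For $K=1$ one has $e_D=\LL-\phi(t_1)\phi(q)$, and \eqref{qtNO} gives $\bar R_1=\Exp(\LL\,\Xi)$.

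For general $K$, apply Step 1 to the model itself and to its side with character $t_1^K$, which has length one. Together with Lemma \ref{poles}, it shows that the coefficients of $\bar R_K$ are Laurent polynomials in $t_1$ over $\Q(q,\LL^{1/2})$. They have finite limits as $t_1\to0$ and $t_1\to\infty$ with $q$ and $\LL$ fixed. So they do not depend on $t_1$, and we compute them as $t_1\to0$.

A row of length $l$ gives $\lfloor l/K\rfloor$ factors tending to $\LL^{1/2}$ and $\lfloor(l-1)/K\rfloor$ factors tending to $\LL^{-1/2}$. Their product is $\LL^{(1-f\cdot\beta_l)/2}$, since $f\cdot\beta_l$ is $0$ if $K$ divides $l$ and $1$ otherwise. If there are $m$ rows of length $l$, their last boxes give in addition $\phi(q)\phi(q^2)\cdots\phi(q^m)$. By the $q$-binomial theorem,
\begin{align}
\lim_{t_1\to0}\bar Z_D=\prod_{l\geq1}\sum_{m\geq0}(\LL^{-f\cdot\beta_l/2}x^{\beta_l})^m\prod_{n=1}^m\frac{\LL-q^n}{1-q^n}
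=S_{-f}\Big[\Exp\Big(\frac{\LL-q}{1-q}\sum_{l\geq1}x^{\beta_l}\Big)\Big].
\end{align}
The terms of $\Theta$ with $f\cdot d=1$ are the $x^{\beta_l}$ with $K\nmid l$. Hence $\bar E_D$ tends to $\frac{\LL-1}{1-q^{-1}}\sum_{l\geq1}x^{\beta_l}$. Adding the exponents, we get $\bar R_K=S_{-f}[\Exp(\LL\sum_{l\geq1}x^{\beta_l})]$.

\emph{Step 3.} By the first two steps, $R$ has coefficients in $\cR_z\cap\cR_{z'}$. Lemmas \ref{poles} and \ref{rigid} give $R=\lim_sR$. If $s(\lambda_z),s(\lambda_{z'})>0$, then $\lim_sE_D=0$, and $R=Z_D$ by \eqref{DesD4}.\epf

\subsection{Other framing vectors and other chambers}\label{secwc}

We need the K-theoretic series to satisfy the same wall crossing formula as the cohomological ones. General K-theoretic wall crossing formulas are proven in \cite{KLT}. For quivers, \eqref{defK} allows a short direct argument.

Let $Y$ be an affine $T$-variety whose coordinate ring is positively graded by a one-parameter subgroup. We use equivariant motivic Chern classes \cite[Theorem 4.2]{AMSS}, for a $T$-module containing $Y$, and take Euler characteristics. This assigns a rational function $\{U\}$ to each quasi-projective $T$-variety $U$ over $Y$. The assignment is characterized by additivity under $T$-stable decompositions and by
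\[
\{U\}=\sum_k(-\LL)^k\chi(U,\Omega^k)\quad\text{for $U$ smooth and proper over $Y$}.
\]
It is multiplicative for external products, and unchanged by composition with a finite map $Y\to Y'$. Over a point it is the usual $\chi_y$ genus, since $T$ acts trivially on the Hodge cohomology of a smooth projective variety. Thus an affine space, a general linear group or a flag variety over a point contributes its usual polynomial in $\LL$, whatever the action.

Let ${\rm Rep}_d$ be the space of representations of $Q$, $G_d$ the gauge group, and $Y_d$ the affine quotient. Working over $Y_d$, we define
\begin{align}
\hat\cA=\sum_d\LL^{\chi_Q(d,d)/2}\frac{\{{\rm Rep}_d\}}{[G_d]}x^d.
\end{align}
The invariants $\hat\Omega_\theta$ are defined from $\hat\cA$ by \eqref{defBPS}. Let $\mathcal C^+$ consist of the representations whose nonzero quotients have $\theta>0$, and $\mathcal C^-$ of those whose nonzero subrepresentations have $\theta<0$. Restricting to them defines series $\hat\cA^\pm$ and $\cA^\pm$.

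\begin{proposition}\label{wc}
One has $\hat\cA=\hat\cA^+\hat\cA^-$, and
\begin{align}\label{wcf}
\hat Z_{f,\theta}=S_f(\hat\cA^-)\,S_{-f}(\hat\cA^-)^{-1},\qquad
\hat Z_{D,\theta}=S_f(\hat\cA^+)^{-1}\,\hat Z_D\,S_{-f}(\hat\cA^+).
\end{align}
The same identities hold without the hats.
\end{proposition}

\pf We use the Harder-Narasimhan argument of \cite{Rei,Moz}. The pair $(\mathcal C^+,\mathcal C^-)$ is a torsion pair. A framed representation $V$ has a unique filtration $V'\subset V''\subset V$ with $V'\in\mathcal C^+$, $V/V''\in\mathcal C^-$, and $V''/V'$ framed and $\theta$-stable. Indeed, $V'$ is the largest subobject in $\mathcal C^+$ and $V/V''$ the largest quotient in $\mathcal C^-$.

Stratify the unframed and the framed representation spaces by the dimension vectors in these filtrations. A stratum is a Zariski locally trivial fibration over a flag variety on which $T$ acts trivially. Its fiber is the product of the representation spaces of the subquotients with an affine space of extension data. The map to the affine quotient factors through the product of the affine quotients of the subquotients. The direct sum map on this product is finite, because only the vertex maps to the vertex. Hence $\{\cdot\}$ evaluates on the stratum by the same formula as its class in the Grothendieck ring of varieties.

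The stable locus is the frame bundle of the tautological bundles on $\mathcal N_d$. Over a suitable $T$-stable stratification, these have frames of semi-invariant sections. So the stable locus contributes $[G_d]\{\mathcal N_d\}$. With \eqref{defK}, we obtain $\hat\cA=\hat\cA^+\hat\cA^-$, and we find that the series of all framed representations is
\[
S_f(\hat\cA^+)\,\hat Z_\theta\,S_{-f}(\hat\cA^-).
\]
The twists come from $\langle d,e_\infty\rangle=f\cdot d$. This product is therefore independent of $\theta$. For a D6 framing and $\theta$ with positive entries it equals $S_f(\hat\cA)$. For a D4 framing and $\theta$ with negative entries it equals $\hat Z_DS_{-f}(\hat\cA)$. This gives \eqref{wcf}. The cohomological identities follow in the same way from the cohomological Harder-Narasimhan formula \cite[Theorem B]{DM}, applied to $Q$ and to the framed quivers with their potentials.\epf

\noindent Proof of Theorem \ref{main}: By Proposition \ref{wc}, $Z_iS_{-i}(\cA)=S_i(\cA)$ for every node $i$. These equations express $(\LL^{d_i/2}-\LL^{-d_i/2})\cA_d$ through coefficients of $\cA$ of lower degree. So they have a unique solution with constant term $1$, and its coefficients are rational in $\LL^{1/2}$. The series $\Exp(E)$ is central, and
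\[
S_i(\Exp E)\,S_{-i}(\Exp E)^{-1}=S_{-i}\Big[\Exp\Big(\sum_d(\LL^{d_i}-1)E_dx^d\Big)\Big].
\]
By Propositions \ref{D6} and \ref{wc}, $\Exp(E)\hat\cA$ is also a solution. This proves $iii)$.

A series with constant term $1$ factors in at most one way into two such series, supported apart from that term on $\theta>0$ and on $\theta<0$ respectively. Hence
\[
\cA^\pm=\Exp\Big(\sum_{\pm\theta(d)>0}E_dx^d\Big)\hat\cA^\pm.
\]
The first formula of \eqref{wcf} now gives $ii)$. The second, with Proposition \ref{D4}, gives
\[
Z_{D,\theta}=S_{-f}\Big[\Exp\Big(E_D+\sum_{\theta(d)>0}(1-\LL^{f\cdot d})E_dx^d\Big)\Big]\hat Z_{D,\theta}.
\]
On the support of $E$ one has $f\cdot d\in\{0,\pm1\}$, so this is $i)$.\epf

\noindent Proof of Corollary \ref{bps}: Since $\Exp(E)$ is central, $iii)$ gives $\hat\Omega_\theta=\Omega_\theta-(\LL^{1/2}-\LL^{-1/2})E$. Now substitute \eqref{defE} and \eqref{DesBPS}, and use \eqref{phiE}.\epf

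\section{Examples of toric quivers}

\subsection{Local curves}

If $\iota=0$ the quiver is symmetric, and $\Omega^{sym}$ is known; see \cite[Section 5.1]{Des}. Corollary \ref{bps} and \eqref{wcf} then give product formulas for all D6 framings and all chambers:
\begin{align}
\hat Z_{f,\theta}=S_{-f}\Big[\Exp\Big(\sum_{\theta(d)<0}\frac{\LL^{f\cdot d}-1}{\LL^{1/2}-\LL^{-1/2}}\hat\Omega_dx^d\Big)\Big].
\end{align}
For the conifold, which has four sides, the result of \cite{MMNS} yields
\begin{align}
\hat\Omega=\Big(\sum_z\phi(t^{\lambda_z})-\LL^{1/2}-\LL^{-1/2}\Big)\Xi+(x_0+x_1)\sum_{n\geq0}x^{n\delta}.
\end{align}

\subsection{Threefolds with compact divisors}

If $X$ has an isolated singularity, then $\Theta_z=\Xi$ for all $z$, and $\hat\Omega_{\theta,d}=\Omega_{\theta,d}$ for all $d\notin\N\delta$. For $\C^3/\Z_3$, with coordinates of characters $t_1,t_2,t_3$, the series $\hat Z_0$ is a sum over three-coloured plane partitions, and
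\begin{align}
Z_0=S_{-0}\Big[\Exp\Big(\Big(\LL-1+\sum_{k=1}^3\frac1{1-t_k^{-3}}\Big)\sum_{n\geq1}(\LL^n-1)x^{n\delta}\Big)\Big]\hat Z_0.
\end{align}
As a check, there are three pyramids of dimension $\delta$. Their weights are $\phi(t_1^3)\phi(t_2/t_1)\phi(t_3/t_1)$ and its permutations, with sum $\sum_k\phi(t_k^3)$ by \eqref{cubic}. The formula then gives $\LL^{3/2}+\LL^{1/2}+\LL^{-1/2}$ for the coefficient of $x^\delta$ in $Z_0$. This is the virtual class of the moduli space, which is local $\mathbb P^2$.

The cohomological attractor invariants of this quiver are determined in \cite[Theorem 1]{BDLP}. By Corollary \ref{bps}, the K-theoretic ones are
\begin{align}
\hat\Omega_*=x_0+x_1+x_2+\big(\phi(t_1^3)+\phi(t_2^3)+\phi(t_3^3)\big)\,\Xi.
\end{align}

\subsection{D4 framings for an arbitrary slope}

Formula \eqref{DesD4} assumes that both coordinates of $D$ are contracted. Theorem \ref{main} removes this assumption. Let $\mathcal S\subset\{z,z'\}$ be the set of adjacent sides with $s(\lambda_{\tilde z})<0$. By \eqref{box}, $\lim_sH_D$ is $1$ if $|\mathcal S|=2$ and $0$ otherwise. So $\lim_se_D=\LL-\LL^{1-|\mathcal S|}$. Writing $\Theta_{\tilde z,d}$ for the coefficients of $\Theta_{\tilde z}$, we obtain for every generic slope
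\begin{align}
Z_D=S_{-f}\Big[\Exp\Big((\LL-\LL^{1-|\mathcal S|})\,\Xi+(\LL-1)\sum_{\tilde z\in\mathcal S}\ \sum_{f\cdot d=1}\Theta_{\tilde z,d}\,x^d\Big)\Big]\sum_\pi\LL^{\Ind^s_\pi/2}x^{d_\pi}.
\end{align}

\end{document}
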